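# Correspondences of a K3 surface with itself in arbitrary Picard number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madonna and Nikulin proved that if a general K3 surface $X$ of Picard number at most 2 is isomorphic to a moduli space $M(v)$ of sheaves on $X$, then some isomorphism is a composition of universal ones. We extend this to every Picard number, every pair of two-dimensional moduli spaces, and every (anti)symplectic isomorphism. For Picard number at least 3 we give a congruence criterion for $M(v)\cong X$, and an isomorphism using three line bundle twists, which is optimal. This lowers Nikulin's bound 12 for the rank of critical Picard lattices to the sharp bound 4. In the same range, the isomorphisms $M(v)\cong X$ in question are induced by line bundle twists and spherical twists.

## 1. Introduction

Let $X$ be a complex projective K3 surface. Put $\Gamma=H^2(X,\mathbb Z)$ and $q(x)=x^2/2$. Let $N$ be the Picard lattice, $\rho$ its rank, and $\mathcal T=N^\perp$ the transcendental lattice. The Mukai lattice is $\widetilde\Gamma=\mathbb Z\oplus\Gamma\oplus\mathbb Z$ with $q(a,x,b)=q(x)-ab$. Its algebraic part is $\Lambda=\mathbb Z\oplus N\oplus\mathbb Z$.

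A *Mukai vector* means a primitive isotropic $v=(r,H,s)\in\Lambda$ with rank $r\ne0$, taken up to sign. Choosing $r>0$, let $M(v)$ be the moduli space of stable sheaves with vector $v$ for a $v$-generic polarization. It is a K3 surface, and $H^2(M(v),\mathbb Z)=v^\perp/\mathbb Zv$ as lattices with Hodge structure [Mu, Yo]. In particular this lattice contains $\mathcal T$. We identify $X$ with $M(1,0,0)$.

Madonna and Nikulin [MN] use the following *moves* and their inverses:
$$
\begin{aligned}
T_D(r,H,s)&=(r,\;H+rD,\;s+D\cdot H+rq(D)), && D\in N,\\
\delta(r,H,s)&=(s,H,r), && s\neq0,\\
\nu(d_1,d_2)(r,H,s)&=(d_1^2r,\;d_1d_2H,\;d_2^2s), && d_i\geq1,\ (d_1,s)=(d_2,r)=(d_1,d_2)=1.
\end{aligned}
$$
Each move gives a *universal isomorphism* of moduli spaces, recalled in §2. We allow both signs of $H^2$ in $\delta$. Tyurin's isomorphism $\mathrm{Tyu}\colon M(\pm q(h),h,\pm1)\to X$ is then $\delta$ followed by some $T_D$.

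Call an isomorphism $M(v)\to M(w)$ *(anti)symplectic* if it acts as $\pm1$ on $\mathcal T$. This is usually automatic.

* It holds for every isomorphism $M(v)\to X$ if $X$ is *general* in the sense of [MN], meaning that $\pm1$ are the only Hodge isometries of $\mathcal T$. Indeed, comparing discriminants shows that $\mathcal T$ is then the whole transcendental lattice of $M(v)$.
* It holds for every isomorphism $M(v)\to M(w)$ if $\pm1$ are the only Hodge isometries of $\mathcal T_{\mathbb Q}$. This is true for every $X$ with $\rho$ odd, since $\mathcal T_{\mathbb Q}$ is irreducible and an isometry in odd dimension has an eigenvalue $\pm1$.

### Previous results

1. If $X$ is general, $\rho\le2$ and $M(v)\cong X$, then some isomorphism $M(v)\to X$ is a composition of universal ones. This is the main theorem of [MN].
2. Nikulin [N1] proved the analogue for pairs $M(v)\cong M(w)$ when $\rho=1$, and left $\rho\ge2$ open. He also introduced *critical* Picard lattices, the minimal ones that force $M(v)\cong X$. He found one of rank 3, proved that their rank is at most 12, and asked for exact bounds.
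3. For arbitrary $\rho$ and general $X$, Nikulin [N2] showed that the self-correspondence defined by $M(v)\cong X$ is, up to sign and $(-2)$-reflections, numerically equivalent to a product of Tyurin correspondences. This factors a rational isometry of cohomology. It does not give a chain of isomorphisms of moduli spaces.
4. Let $G$ be the group of isometries of $\widetilde\Gamma$ fixing $\mathcal T$ pointwise. Extending Kneser [Kn], Li–Yu–Zhang [LYZ] proved for $\rho\ge3$ that $G$ is generated by $(\pm2)$-reflections together with involutions attached to all isotropic vectors of $\Lambda$. Chen–Li [CL] proved this for $\rho=2$ and $N$ anisotropic.

### New results

**Theorem A.** *Let $X$ be any projective K3 surface and let $v,w$ be any Mukai vectors. An isomorphism $M(v)\to M(w)$ is a composition of universal isomorphisms if and only if it is (anti)symplectic. The composition can be chosen with at most $3\rho+1$ factors $\delta$, and with at most $\rho$ such factors if $w=(1,0,0)$.*

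The moduli spaces need not be fine. The case $v=w=(1,0,0)$ covers all (anti)symplectic automorphisms of $X$.

If we want only some isomorphism $M(v)\to X$, the length can be bounded independently of $\rho$. A subscript $p$ on a lattice denotes $\otimes\,\mathbb Z_p$. Put
$$\beta(x,y)=1+x\cdot y+q(x)q(y).$$
Let $Q_p$ and $B_p$ be the subsets of $\mathbb Z_p^\times/\mathbb Z_p^{\times2}$ formed by the unit values of $q(x)$ and of $\beta(x,y)$ respectively, for $x,y\in N_p$.

**Theorem B.** *Let $\rho\ge3$ and let $v=(r,H,s)$ be a Mukai vector with $r,s\ge1$. The following are equivalent.*

* **(a)** *There is an (anti)symplectic isomorphism $M(v)\to X$.*
* **(b)** *We have $\gcd(r,s,H\cdot N)=1$. Moreover, after possibly exchanging $r$ and $s$, there is $\varepsilon=\pm1$ such that for every prime $p$*
$$\varepsilon s\in B_p\ \text{ if } p\nmid s,\qquad \varepsilon r\in Q_pB_p\ \text{ if }p\nmid r .$$
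* **(c)** *For some $D_1,D_2,D_3\in N$, $d\ge1$ and $\kappa\in\{0,1\}$ there is an isomorphism*
$$\mathrm{Tyu}\circ T_{D_3}\circ\nu(1,d)\circ\delta\circ T_{D_2}\circ\delta\circ T_{D_1}\circ\delta^{\kappa}\colon M(v)\to X,$$
*in which each displayed $\delta$ is applied to a vector with positive first and last coordinates.*

*The implication* (a)$\Rightarrow$(b) *holds for every $\rho$.*

Condition (b) is a finite check. For odd $p$, let $k$ be the rank of $q$ modulo $p$. If $k\ge2$, there is no condition at $p$. If $k\le1$, then $B_p=\{1\}$, and $Q_p$ is one class for $k=1$ and empty for $k=0$. The sets $Q_2$ and $B_2$ are computed modulo 8.

**Corollary.** *The number three of twists $T_D$ in Theorem B cannot be lowered in general, however many moves $\delta$ and $\nu^{\pm1}$ are allowed. Every critical Picard lattice has rank at most $4$, and rank $4$ occurs.*

In [MN] the isomorphism $\nu$ is obtained only from the Torelli theorem. The last theorem gives a geometric construction that avoids it. Let $G^+\subset G$ be the subgroup preserving the orientation of positive planes in $\Lambda_{\mathbb R}$. Let $\mathrm{Stab}^\dagger$ be Bridgeland's distinguished component of the space of stability conditions.

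**Theorem C.** *Suppose that $\rho\ge3$, or that $\rho=2$ and $N$ is anisotropic.*

1. *The group $G^+$ is generated by the $T_D$ and the reflections in $(-2)$-vectors of $\Lambda$ of positive rank. If the values of $q$ on $N$ have greatest common divisor $1$, then the $T_D$ and the single reflection in $(1,0,1)$ suffice.*
2. *Every autoequivalence of $D^b(X)$ that preserves $\mathrm{Stab}^\dagger$ and acts as $\pm1$ on $\mathcal T$ is a composition of shifts, line bundle twists and spherical twists.*
3. *For every (anti)symplectic isomorphism $f\colon M(v)\to X$ there is such a composition $\Phi$ with $\Phi(E)\cong\mathcal O_{f([E])}$ for all $[E]\in M(v)$.*

Compared with [LYZ, CL], part 1 dispenses with the involutions attached to arbitrary isotropic vectors. The hypothesis on $N$ cannot be dropped: for $N=U(9)$, even their larger generating set fails [CL].

## 2. The lattices of the moduli spaces

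We view $H^2(M(v),\mathbb Z)$ as a neighbour of $\Gamma$ in the sense of Kneser. Isometries of $N_{\mathbb Q}$ are always extended by the identity on $\mathcal T$. The reflection in $y$ is $s_y(x)=x-(x\cdot y)y/q(y)$.

The formulas for $T_D$ and $\delta$ define isometries of $\widetilde\Gamma$. Put also $t_\lambda(a,x,b)=(\lambda a,x,b/\lambda)$. Then
$$t_\lambda T_Dt_\lambda^{-1}=T_{D/\lambda},\qquad \delta t_\lambda\delta=t_{1/\lambda},\qquad \nu(d_1,d_2)v=d_1d_2\,t_{d_1/d_2}v. \tag{1}$$

For isotropic $v=(r,H,s)$ with $r\neq 0$, the map
$$\pi_v(a,x,b)=x-\tfrac arH$$
induces an isometry $v^\perp_{\mathbb Q}/\mathbb Qv\to\Gamma_{\mathbb Q}$. It identifies $H^2(M(v),\mathbb Z)$ with
$$\Gamma_v=\{x-\tfrac arH:\ x\in\Gamma,\ a\in\mathbb Z,\ x\cdot H\equiv as \bmod r\}.\tag{2}$$
In particular, $\Gamma_{v,p}=\Gamma_p$ if $p\nmid r$.

Let $\gamma$ be an isometry of $\Lambda$ over $\mathbb Q$ or $\mathbb Q_p$ such that $\gamma v$ has nonzero rank. Define an isometry $J(\gamma,v)$ of $N$ over the same field by
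$$J(\gamma,v)\,\pi_v=\pi_{\gamma v}\,\gamma\quad\text{on }v^\perp .$$
It depends only on $\gamma$ and the line of $v$, and it is continuous in $\gamma$. It satisfies $J(\gamma'\gamma,v)=J(\gamma',\gamma v)J(\gamma,v)$. Direct substitution gives
$$J(T_D,v)=J(t_\lambda,v)=1,\qquad J(\delta,v)=s_H .$$
Also $\det J(\gamma,v)=\det\gamma$. To see this, compose with maps $T_D$ defined over the field to reduce to the case where $v$ and $\gamma v$ are both multiples of $(1,0,0)$. Then $\gamma$ is block triangular, with diagonal blocks $u$, $J$, $u^{-1}$.

We claim that
$$\Gamma_{T_Dv}=\Gamma_v,\qquad \Gamma_{\delta v}=s_H\Gamma_v,\qquad \Gamma_{\nu(d_1,d_2)v}=\Gamma_v .$$
The first two equalities follow from the values of $J$. We check the third at each prime. For $p\nmid d_1d_2$ it follows from (1). For $p\mid d_2$ both sides equal $\Gamma_p$. For $p\mid d_1$ both sides equal $s_H\Gamma_p$, as one sees by applying $\delta$.

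An *arrow* $v\to w$ is an element $g\in O(N_{\mathbb Q})$ with $g\Gamma_v=\Gamma_w$. A *word* is a sequence of moves. It *realizes* the arrow obtained by multiplying the reflections $s_H$ attached to its letters $\delta$.

By the Torelli theorem, an arrow $g$ determines a unique isomorphism $f\colon M(v)\to M(w)$ with $f_*\in\pm Wg$, where $W$ is the $(-2)$-Weyl group of $M(w)$. This assignment respects composition. The *universal isomorphisms* are those attached to single moves (compare [N2, §2]). Weyl groups act trivially on $\mathcal T$, so their compositions are (anti)symplectic. Conversely, if $f$ is (anti)symplectic, then one of $\pm f_*$ is an arrow, and it determines $f$.

Thus Theorem A amounts to realizing every arrow by a word of the stated length.

Call $v=(r,H,s)$ *reduced* if $r>0$ and $H$ is primitive. Since $\Gamma$ is unimodular, (2) then gives
$$\Gamma+\Gamma_v=\Gamma+\mathbb Z\,H/r.\tag{3}$$

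**Lemma 1.** *Every Mukai vector is joined to a reduced one by a word without $\delta$. If $\Gamma_v=\Gamma_w$, then $v$ and $w$ are joined by a word without $\delta$.*

*Proof.* If $H=0$, then $v=(1,0,0)$, and we apply $T_D$ with $D$ primitive. Otherwise write $H=dH_0$ with $H_0$ primitive. Then $d^2\mid rs$ and $\gcd(r,d,s)=1$. Write $d=d_1d_2$, where $d_1$ is the part of $d$ supported on the primes dividing $r$. Then $v=\nu(d_1,d_2)(r/d_1^2,H_0,s/d_2^2)$.

Now let $v=(r,H,s)$ and $w=(r',H',s')$ be reduced, with $\Gamma_v=\Gamma_w$. By (3), $r=r'$ and $H'=dH+rD$ with $d>0$ prime to $r$ and $D\in\Gamma\cap N_{\mathbb Q}=N$. Hence $w=T_D\,\nu(1,d)v$. ∎

In particular, $(\Gamma_p+\Gamma_{w,p})/\Gamma_p$ is always cyclic. Call $y\in N\otimes\mathbb Q_p$ *adapted to $w$ at $p$* if some scalar multiple of $y$ represents a generator of this group. This is an open condition on $y$ that depends only on $\Gamma_{w,p}$. It is vacuous for almost all $p$. By (3) and the proof of Lemma 1, the middle coordinate of $w$ is adapted to $w$ at every prime.

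**Lemma 2.** *Let $y\in N_{\mathbb Q}$ have $q(y)\ne0$ and be adapted to $w$ at every prime. Then $s_y$ is realized by a word that starts at $w$ and contains one $\delta$.*

*Proof.* We may assume that $w=(r,H,s)$ is reduced and that $y$ is primitive in $N$. For $p\mid r$, (3) shows that $y$ is congruent modulo $rN_p$ to a unit multiple of $H$. By the Chinese remainder theorem, $y=dH+rD$ with $d>0$ prime to $r$ and $D\in N$. The word is $\delta\,T_D\,\nu(1,d)$. ∎

## 3. Two local lemmas

Let $G_p$ be the group of isometries of $\widetilde\Gamma_p$ fixing $\mathcal T$ pointwise.

**Lemma 3.** *Every $\gamma\in G_p$ can be written as*
$$\gamma=T_{D_n}\delta\,T_{D_{n-1}}\cdots\delta\,T_{D_0}\,t_\lambda,\qquad D_i\in N_p,\quad\lambda\in\mathbb Z_p^\times,\quad n\le2\rho+1 .$$

*Proof.* For a primitive, possibly degenerate, submodule $P\subset N_p$, put $\Lambda_P=\mathbb Z_p\oplus P\oplus\mathbb Z_p$. Let $G(P)$ be the group of isometries with $(\gamma-1)\widetilde\Gamma_p\subset\Lambda_P$. Then $G(N_p)=G_p$.

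We show by induction on $\operatorname{rk}P$ that each $\gamma\in G(P)$ is a product of maps $T_D$ with $D\in P$, maps $t_\lambda$, and at most $2\operatorname{rk}P+1$ copies of $\delta$. By (1), this suffices.

If $P=0$, then $\gamma$ is an isometry of the hyperbolic plane, so it is $t_\lambda$ or $\delta t_\lambda$.

If $P\ne0$, choose $x\in\Gamma_p$ and $D'\in P$ with $x\cdot D'=1$. Put $\xi=(0,x,0)$. Then $\gamma\xi=(a,x',b)$ with $x'\in x+P$. Since $\gamma$ preserves $\Lambda_P$, the elements $a$, $b$ and $x'\cdot P$ generate the unit ideal.

If neither $a$ nor $b$ is a unit, apply $T_D$ with $x'\cdot D=1$ to make $b$ a unit. Using at most one $\delta$, make $a$ a unit. A map $t_\lambda$ and a map $T_D$ now bring the vector to $(1,x,b')$. Here $b'=0$ because $q$ is preserved. Finally, $T_{-D'}\delta(1,x,0)=\xi$.

So, after multiplying by generators that include at most two $\delta$'s, $\gamma$ fixes $\xi$. Then $(\gamma-1)\widetilde\Gamma_p\subset\xi^\perp$, so $\gamma\in G(P\cap x^\perp)$, and induction applies. ∎

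**Lemma 4.** *For every arrow $g\colon v\to w$ and every prime $p$, there is $\gamma\in G_p$ with $\gamma v\in\mathbb Z_p^\times w$ and $J(\gamma,v)=g$.*

*Proof.* Let $L_v$ be the saturation of $\mathcal T_p\oplus\mathbb Z_pv$ in $\widetilde\Gamma_p$. Since $\mathcal T_p$ is primitive,
$$L_v=\mathcal T_p+\mathbb Z_p\,(t+v)/c$$
for some $t\in\mathcal T_p$ and some power $c$ of $p$. The map $\pi_v$ identifies $L_v/\mathbb Z_pv$ with
$$\Gamma_{v,p}\cap(\mathcal T\otimes\mathbb Q_p)=\mathcal T_p+\mathbb Z_p\,t/c .$$
The class of $t/c$ modulo $\mathcal T_p$ has order exactly $c$, because $v$ is primitive.

Since $g$ fixes $\mathcal T$, the corresponding intersection for $w$ is the same lattice. Therefore $L_w=\mathcal T_p+\mathbb Z_p(t+uw)/c$ for some unit $u$. So there is an isomorphism $\psi\colon L_v\to L_w$ that fixes $\mathcal T_p$ and sends $v$ to $uw$.

Each of $v$ and $uw$ lies in a hyperbolic plane of the even unimodular lattice $\widetilde\Gamma_p$. The orthogonal complements of these planes map isometrically onto $\Gamma_{v,p}$ and $\Gamma_{w,p}$. Hence there is an isometry $\gamma_1$ of $\widetilde\Gamma_p$ with $\gamma_1v=uw$ and $\pi_w\gamma_1=g\pi_v$ on $v^\perp$.

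For $y\in L_v$ we have $\pi_w\gamma_1y=\pi_vy=\pi_w\psi y$. Thus $\gamma_1^{-1}\psi y=y+\varphi(y)v$ for a linear form $\varphi$ on $L_v/\mathbb Z_pv$. This module is primitive in the unimodular lattice $\Gamma_{v,p}$, so $\varphi(y)=y\cdot z$ for some $z\in v^\perp\subset\widetilde\Gamma_p$.

The Eichler transvection
$$e(y)=y+(y\cdot z)v-(y\cdot v)z-q(z)(y\cdot v)v$$
is an isometry of $\widetilde\Gamma_p$ that acts trivially on $v^\perp/v$. Then $\gamma=\gamma_1e$ agrees with $\psi$ on $L_v$, so it has the required properties. ∎

## 4. Proof of Theorem A

We run the Cartan–Dieudonné argument, choosing the reflections so that Lemma 2 applies. Let $g\colon v\to w$ be an arrow. We use two observations.

**(I)** Suppose that $x\in\Gamma_{\mathbb Q}$, and that $y=gx-x\in N_{\mathbb Q}$ has $q(y)\neq0$ and is adapted to $w$ at all primes. By Lemma 2, $s_y$ is realized by a word $w\to w'$ with one $\delta$. The arrow $s_yg\colon v\to w'$ fixes both $x$ and $\ker(g-1)$. Hence $\operatorname{rk}(s_yg-1)<\operatorname{rk}(g-1)$.

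**(II)** If $p$ does not divide the rank of $v$, then $gx-x$ is adapted to $w$ at $p$ for all $x$ in a nonempty open subset of $\Gamma_p$. Indeed $\Gamma_{w,p}=g\Gamma_p$, and we may take those $x\in\Gamma_p$ for which $gx$ generates $(\Gamma_p+\Gamma_{w,p})/\Gamma_p$.

**The case where one vector is $(1,0,0)$.** Words can be reversed, so assume $v=(1,0,0)$.

If $g\ne1$, then $q(gx-x)$ is not identically zero. Otherwise the image of $g-1$ would be an isotropic line $\mathbb Qu$, since $N$ has signature $(1,\rho-1)$. Writing $gx=x+\varphi(x)u$, we would get $\varphi(x)(x\cdot u)=0$ for all $x$, which is impossible.

By (II) and weak approximation, there is therefore an $x$ as in (I). After at most $\rho$ steps the arrow becomes the identity, and Lemma 1 applies.

**The general case.** Fix a nonempty finite set $S$ of primes containing those that divide the rank of $v$. Put $\mathbb Q_S=\prod_{p\in S}\mathbb Q_p$.

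Starting from $v_0=v$, choose Mukai vectors $v_i=\delta T_{C_i}v_{i-1}$, for $1\le i\le\rho$, whose middle coordinates $H_i$ are linearly independent and have $q(H_i)\ne0$. This is possible because the available $H_i$ form a coset of a sublattice of finite index in $N$. The arrows
$$h_k=s_{H_k}\cdots s_{H_1}\colon v\to v_k$$
will serve as models.

*Claim.* For $0\le k\le\rho$ there is a neighbourhood $\Omega_k$ of $h_k$ in $O(N\otimes\mathbb Q_S)$ with the following property. Every arrow $g\in\Omega_k$ that starts at $v$ and has $\operatorname{rk}(g-1)\le k$ is realized by a word with $k$ letters $\delta$.

For $k=0$ this is Lemma 1. For $k>0$, choose $x_0\in N_{\mathbb Q}$ orthogonal to $H_1,\dots,H_{k-1}$ but not to $H_k$. Then $h_kx_0-x_0$ is a nonzero multiple of $H_k$, so it is adapted to $v_k$.

By continuity, there are neighbourhoods $\Omega_k$ of $h_k$ and $\Xi\subset\Gamma\otimes\mathbb Q_S$ of $x_0$ such that, for $g\in\Omega_k$, $x\in\Xi$ and $y=gx-x$:

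* $g\Gamma_{v,p}=\Gamma_{v_k,p}$ for all $p\in S$;
* at each $p\in S$, we have $q(y)\neq0$ and $y$ is adapted to $v_k$;
* $s_yg\in\Omega_{k-1}$.

Let $g\in\Omega_k$ be an arrow $v\to w$. By (II) and weak approximation, choose a rational $x\in\Xi$ such that $y$ is adapted to $w$ at all $p\notin S$. By the first two properties, $y$ is also adapted to $w$ at all $p\in S$. Now (I) and induction prove the claim.

Finally, let $g\colon v\to w$ be any arrow. Apply Lemma 4 to $h_\rho g^{-1}\colon w\to v_\rho$. For each $p\in S$ we obtain $\gamma_p\in G_p$ with $J(\gamma_p,w)=h_\rho g^{-1}$. By Lemma 3,
$$\gamma_p=T_{D_{n,p}}\delta\cdots\delta\,T_{D_{0,p}}\,t_{\lambda_p},\qquad n\le2\rho+1 .$$
The parity of $n$ is determined by $\det(h_\rho g^{-1})$. Inserting factors $\delta T_0\delta$, we may take the same $n$ for all $p\in S$.

Choose $d>0$, prime to the rank of $w$, close to $\lambda_p^{-1}$ for each $p\in S$. Then choose $D_0,\dots,D_n\in N$ successively, with $D_i$ close to $D_{i,p}$ for each $p\in S$, so that
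$$T_{D_n}\delta\cdots\delta\,T_{D_0}\,\nu(1,d)$$
is a word starting at $w$. This only requires the last coordinate to be nonzero before each $\delta$, which excludes a proper Zariski closed set of $D_i$.

By (1) and the continuity of $J$, the arrow $g_1$ realized by this word can be made as close to $h_\rho g^{-1}$ in $O(N\otimes\mathbb Q_S)$ as we wish. So we may assume $g_1g\in\Omega_\rho$. By the claim, $g_1g$ is realized with $\rho$ letters $\delta$. Hence $g$ is realized with at most $3\rho+1$. ∎

## 5. Proof of Theorem B

### 5.1. A local invariant

**Lemma 5.** *The set $B_p$ is a group, and it contains $Q_pQ_p$.*

*Proof.* If $q(x)$ is a unit, then $\beta(x,y)=q(x)\,q(y+x/q(x))$. So $Q_pQ_p$ is exactly the set of unit values $\beta(x,y)$ with $q(x)$ or $q(y)$ a unit. Since $1\in B_p$, this settles odd $p$, where there are only two unit classes.

Let $p=2$. The set $Q_2Q_2$ is empty or a group, as is true for any subset of the Klein four-group in place of $Q_2$.

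Suppose first that there is a pair $x,y$ with $q(x),q(y)$ even and $4\nmid x\cdot y$. Then $\beta(tx,y)=1+t\,x\cdot y+t^2q(x)q(y)$ takes all unit values, by Hensel's lemma.

Suppose there is no such pair. Then $\beta(x,y)\equiv1\pmod 4$ whenever $q(x)$ and $q(y)$ are even. If $Q_2$ is empty, it follows that $B_2\subset\{1,5\}$, so $B_2$ is a group.

Otherwise fix $z$ with $q(z)$ odd, and let $q(x),q(y)$ be even. Then $x\cdot z$ is even, since otherwise $x,\,x+z$ would be a pair of the excluded kind. Likewise $y\cdot z$ is even. Hence $q(x+z)$ and $\beta(x+z,y)$ are odd. The identity
$$\beta(x+z,y)=\beta(x,y)\,\beta\Big(z,\frac{y+q(y)x}{\beta(x,y)}\Big)$$
now shows that $\beta(x,y)\in Q_2Q_2$. So $B_2=Q_2Q_2$. ∎

By the lemma,
$$\Sigma_p=(\{1\}\times B_p)\cup(\{-1\}\times Q_pB_p)$$
is a subgroup of $\{\pm1\}\times\mathbb Z_p^\times/\mathbb Z_p^{\times2}$. Let $A_p$ be the quotient. These groups are modelled on the determinant and spinor norm invariants of Miranda and Morrison, but we use nothing from that theory.

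Let $v=(r,H,s)\in\Lambda_p$ be isotropic with $v\cdot\Lambda_p=\mathbb Z_p$. Define $c_p(v)\in A_p$ as the class of $(1,r)$ if $r$ is a unit, and as the class of $(-1,s)$ if $s$ is a unit. If both are units, the definitions agree because $rs=q(H)\in Q_p$.

If neither is a unit, choose $y$ with $H\cdot y=1$. Then $q(y+tH)=q(y)+t+t^2rs$ takes all values in $\mathbb Z_p$. In this case $A_p$ is trivial and there is nothing to define.

**Lemma 6.** *The moves preserve the condition $v\cdot\Lambda_p=\mathbb Z_p$. The class $c_p$ is unchanged by $\nu^{\pm1}$ and by $T_D$ for $D\in N_p$. It is multiplied by $(-1,1)$ under $\delta$, and by $(1,-1)$ under $v\mapsto-v$.*

*Proof.* The statements for $\delta$ and for the sign are clear.

The map $T_D$ is an isometry of $\Lambda_p$ that preserves $r$. So we may assume that $r$ is not a unit and $A_p\ne1$. Then $s$ and the last coordinate $s'$ of $T_Dv$ are units, and $s'=s\,\beta(H/s,D)$.

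The move $\nu(d_1,d_2)$ multiplies $r$ by $d_1^2$ and $s$ by $d_2^2$. If $p\nmid d_1d_2$, the assertions are immediate. If $p\mid d_1$, then $s$ and $d_2^2s$ are units. If $p\mid d_2$, then $r$ and $d_1^2r$ are units. The assertions follow in these cases too. ∎

**Proof of (a)$\Rightarrow$(b).** By Theorem A, a word joins $v$ to $(1,0,0)$. By Lemma 6, $v\cdot\Lambda=\mathbb Z$, and there are signs $\eta,\varepsilon$ with $c_p(v)=(\eta,\varepsilon)$ for all $p$. Exchanging $r$ and $s$ if necessary, we get
$$c_p(v)=(-1,\varepsilon)\quad\text{for all }p. \tag{4}$$
This is a restatement of (b). No assumption on $\rho$ was used. ∎

The implication (c)$\Rightarrow$(a) is clear.

### 5.2. Construction of the short word

We need a classical consequence of the theory of spinor genera.

**Lemma 7.** *Let $F$ be a nondegenerate indefinite integer-valued quadratic form on a lattice $K$ of rank $n\ge3$. Suppose that $F$ represents $\varepsilon=\pm1$ over every $\mathbb Z_p$. If $n=3$, suppose also that for some odd prime $\ell$, the valuation $\operatorname{ord}_\ell\det F$ is odd and $F$ represents every unit of $\mathbb Z_\ell$. Then $F$ represents $\varepsilon$ over $\mathbb Z$.*

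*Proof.* By Hasse–Minkowski, choose $x\in K_{\mathbb Q}$ with $F(x)=\varepsilon$, and put $P=x^\perp$. By Witt's theorem there is an adelic rotation $\sigma$ with $x\in\sigma K$. This property persists if we multiply $\sigma$ on the left by adelic rotations of $P$, or on the right by rotations of $K_\ell$. We use this freedom to make the spinor norm of $\sigma$ a principal idele modulo squares.

If $n\ge4$, every element of $\mathbb Q_p^\times$ is the spinor norm of a rotation of $P\otimes\mathbb Q_p$ [OM, 91:6], so this is possible.

If $n=3$, the spinor norms of adelic rotations of $P$ are the idele norms from $\mathbb Q(\sqrt{-\det P})$, a field ramified at $\ell$. By class field theory, these norms and $\mathbb Q^\times$ generate a subgroup of index two that does not contain $\mathbb Z_\ell^\times$. Every element of $\mathbb Z_\ell^\times$ is the spinor norm of a product of two reflections of $K_\ell$. So it is possible here too.

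Now $\sigma K$ lies in the spinor genus of $K$. By Eichler's theorem [OM, 104:5] it is isometric to $K$, and it contains $x$. ∎

**Lemma 8.** *Let $\rho\ge2$, $a\in N$ and $m\ge1$. The coset $a+mN$ contains an ample class that is divisible only by primes dividing both $m$ and $a$.*

*Proof.* Take a basis $e_1,\dots,e_\rho$ with $e_1$ ample, and write $a=\sum a_ie_i$. We may assume $a_2\ne0$. Add $kme_1$, where $k$ is large and $a_1+km$ is prime to every prime divisor of $a_2$ that does not divide $m$. ∎

**Proof of (b)$\Rightarrow$(c).** After applying $\delta^\kappa$, we may assume (4). For $D_1,D_2$ to be chosen, write
$$\delta T_{D_1}v=(s_1,H_1,r),\qquad v_2=\delta T_{D_2}\delta T_{D_1}v=(r_2,H_2,s_1),$$
so that $H_1=H+rD_1$ and $H_2=H_1+s_1D_2$. Let $S_0$ be the set of primes dividing $2r\det N$, and fix a prime $\ell\notin S_0$.

*Local choice at $p\in S_0$.* We first choose $D_1\in N_p$ so that $s_1=s+D_1\cdot H+rq(D_1)$ is a unit.

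* If $s$ is a unit, take $D_1=0$.
* If $r$ is a unit, then $Q_p\ne\emptyset$ by (b). Choose $D_1$ with $q(H_1)$ a unit.
* If neither is a unit, choose $D_1$ with $D_1\cdot H$ a unit.

By (4) and Lemma 6, $\varepsilon s_1\in B_p$. So there are $x,y\in N_p$ with $s_1\beta(x,y)\in\varepsilon\mathbb Z_p^{\times2}$. Choose $D_2$ with $H_2=s_1x$. Then $v_2=s_1(q(x),x,1)$, and
$$s_1+y\cdot H_2+r_2q(y)\in\varepsilon\,\mathbb Z_p^{\times2}. \tag{5}$$

*Local choice at $\ell$.* The lattice $N_\ell$ is unimodular of rank at least 3, so it contains a hyperbolic plane. Choose $D_1$ with $q(H_1)$ a unit, and then $D_2$ with $\operatorname{ord}_\ell q(H_2)=1$. Then
$$\operatorname{ord}_\ell r_2=1,\qquad \ell\nmid H_2. \tag{6}$$

*Global choice.* Conditions (5) and (6) are open. They persist if $D_1,D_2\in N$ agree with the local choices modulo a suitable integer $m$ supported on $S_0\cup\{\ell\}$.

By Lemma 8 with modulus $rm$, choose such a $D_1$ with $H_1$ ample and divisible by no prime outside $S_0\cup\{\ell\}$. Then $s_1>0$. By Lemma 8 with modulus $s_1m$, choose such a $D_2$ so that $H_2$ has the same two properties. This works because a prime dividing both $s_1$ and $H_2$ divides $H_1$. Then $r_2>0$.

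On $K=\mathbb ZH_2+r_2N$ consider the indefinite form $F=q/r_2$. Explicitly,
$$F(dH_2+r_2D)=d^2s_1+d\,D\cdot H_2+r_2q(D).$$
For $p\in S_0$ it represents $\varepsilon$ over $\mathbb Z_p$, by (5).

For $p\notin S_0$ it represents every unit. If $p\nmid r_2$, this holds because $K_p=N_p$ is unimodular. If $p\mid r_2$, choose $D\in N_p$ with $D\cdot H_2=1$. Then $F(H_2+r_2tD)=s_1+t+r_2q(D)t^2$ takes all values in $\mathbb Z_p$.

If $\rho=3$, then $\det F$ equals $r_2\det N$ up to squares, so it has odd valuation at $\ell$.

By Lemma 7, $F(h)=\varepsilon$ for some $h=dH_2+r_2D_3$. Replacing $(d,D_3)$ by $(d+kr_2,D_3-kH_2)$, we may assume $d>0$. The formula for $F$ shows that $(d,r_2)=1$. Therefore
$$T_{D_3}\,\nu(1,d)\,v_2=(r_2,h,\varepsilon)=(\varepsilon q(h),h,\varepsilon),$$
and Tyurin's isomorphism applies. ∎

## 6. Proof of the Corollary

Fix $v=(r,H,s)$ with $r,s\ge1$. Following [N1], a polarized K3 Picard lattice $H\in L$ is *critical* if $M(v)\cong X$ whenever $H\in L\subset N(X)$, and no primitive sublattice of smaller rank containing $H$ has this property.

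**The upper bound.** Let $L$ be critical of rank at least 3. Its rank is at most 12 [N1], so there is a general $X$ with Picard lattice $L$. Take the word given by Theorem B(c). It is defined in the saturation $L'$ of $\langle H,D_1,D_2,D_3\rangle$. Hence it gives an isomorphism for every K3 surface whose Picard lattice contains $L'$. Therefore $L=L'$ has rank at most 4.

**Sharpness.** Let $L$ have an orthogonal basis $H,e_1,e_2,e_3$ with
$$H^2=96,\qquad e_i^2=-6,\qquad\text{and put } v=(16,H,3).$$
Every even hyperbolic lattice of rank at most 10 is the Picard lattice of a general K3 surface. Since $L$ has no $(-2)$-vectors, we may take $H$ ample.

Put $H_2=H+3e_1+7e_2$. Then
$$
(16,H,3)\xrightarrow{T_{e_1}\delta}(3,H+3e_1,7)\xrightarrow{T_{e_2}\delta}(7,H_2,-18)\xrightarrow{\nu(1,7)\delta}(-18,7H_2,343),
$$
$$
T_{3e_2-e_3}(-18,7H_2,343)=(-18,\;7H+21e_1-5e_2+18e_3,\;1).
$$
So $M(v)\cong X$ whenever $L\subset N(X)$.

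Now let $L'\subset L$ be primitive, of rank at most 3, and contain $H$. Then $L'=\mathbb ZH\oplus P$, where $P\subset\langle e_1,e_2,e_3\rangle$ has rank at most 2. We show that (b) fails for $L'$.

At $p=3$ we have $Q_3=\emptyset$ and $B_3=\{1\}$. So (b) forces $(r,s)=(3,16)$ and $\varepsilon=1$. At $p=2$ it then requires $3\in Q_2B_2$.

The summand $\mathbb ZH$ contributes nothing to $q$ or $\beta$ modulo 8. For $x,y,z\in P\otimes\mathbb Z_2$, the Clifford product $z'=(1+xy)z$ lies in $P\otimes\mathbb Z_2$, since $\operatorname{rk}P\le2$. It satisfies $q(z')=\beta(x,y)q(z)$. Thus every class in $Q_2B_2$ has the form $-3(a^2+b^2+c^2)$ modulo 8. A sum of three squares is never $7$ modulo 8, so $3\notin Q_2B_2$.

By (a)$\Rightarrow$(b), we have $M(v)\not\cong X$ for a general $X$ with Picard lattice $L'$. So $L$ is critical of rank 4.

A word in $L$ from $v$ to a vector of Tyurin's form with at most two twists $T_D$ would be defined in such an $L'$. So no such word exists. ∎

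## 7. Proof of Theorem C

As in [Kn, LYZ, CL], we combine local generation with the congruence subgroup property. We start from two opposite unipotent subgroups, where those papers use a normal subgroup.

Let $\mathbf S=\mathrm{Spin}(\Lambda_{\mathbb Q})$ and $T'_D=\delta T_D\delta$. The unipotent maps $T_D$ and $T'_D$ lift canonically to $\mathbf S$, and we keep the same names for the lifts. Let $\tau\colon\mathbb G_m\to\mathbf S$ be the homomorphism lifting $u\mapsto t_{u^2}$. The element $\tau(-1)$ generates the kernel of $\mathbf S\to SO(\Lambda_{\mathbb Q})$.

Let $K_p\subset\mathbf S(\mathbb Q_p)$ be the preimage of $G_p$, and let $\Delta\subset\mathbf S(\mathbb Q)$ be the preimage of $G$. Let $\mathcal E\subset\Delta$ be generated by all $T_D,T'_D$ with $D\in N$. Define $\mathcal E_p\subset K_p$ in the same way using $N_p$.

We use two known theorems.

* **Arithmeticity** [BM], extending work of Raghunathan, Venkataramana and Oh. Consider a semisimple real algebraic group of real rank at least 2. A discrete Zariski dense subgroup containing an irreducible lattice of a nontrivial horospherical subgroup is a lattice.
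* **Congruence subgroup property.** Every subgroup of finite index in $\Delta$ is a congruence subgroup. For $\rho\ge3$, the group $\mathbf S$ is absolutely almost simple, $\mathbb Q$-isotropic and of real rank 2. Its congruence kernel is therefore central [Ra], and it is trivial by [PR], since $\mathbf S(\mathbb R)$ is not topologically simply connected. For $\rho=2$ and $N$ anisotropic, $\mathbf S$ is the restriction of scalars of $SL_2$ from a real quadratic field, and the result is Serre's [Se].

The $T_D$ and the $T'_D$ form lattices in two opposite horospherical subgroups, which together generate $\mathbf S$. So $\mathcal E$ is Zariski dense. Irreducibility is automatic for $\rho\ge3$. For $\rho=2$, the two simple factors of $\mathbf S(\mathbb R)$ correspond to the isotropic lines of $N_{\mathbb R}$, and these lines meet $N$ only in $0$.

Hence $\mathcal E$ has finite index in $\Delta$ and is a congruence subgroup. So there are a finite set $S$ of primes, containing those that divide $2\det N$, and an open subgroup $\Omega\subset K_S=\prod_{p\in S}K_p$, such that
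$$\Delta\cap\Omega\subset\mathcal E. \tag{7}$$

**Proof of part 1.** Let $\mathcal W\subset G^+$ be the group generated by the proposed generators, in either version of the statement. It contains the reflection $\sigma=\delta t_{-1}$ in $(1,0,1)$, and hence also $T'_D=\sigma T_{-D}\sigma$. So its preimage $\Delta'\subset\Delta$ contains $\mathcal E$.

By Lemma 3, an element of $G_p$ of determinant one is a product of maps $T_D,T'_D$ and one $t_\lambda$. Its spinor norm is then the unit $\lambda$. This has two consequences.

First, $K_p=\mathcal E_p\,\tau(\mathbb Z_p^\times)$.

Second, the spinor norm of an element of $G^+$ of determinant one is positive and has even valuation at every prime. So it is trivial, and the element lifts to $\Delta$. Since $\det\sigma=-1$, it is enough to show that $\Delta'=\Delta$.

By (7), it suffices to prove that $\Delta'$ is dense in $K_S$. Its closure contains $\prod_{p\in S}\mathcal E_p$, because $N$ is dense in $\prod_{p\in S}N_p$. It remains to show that the closure contains $\prod_{p\in S}\tau(\mathbb Z_p^\times)$.

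Suppose first that the values of $q$ have greatest common divisor 1. For $p\in S$, choose $D$ with $q(D)$ a $p$-adic unit. The spin group of $\mathbb Q_p\oplus\mathbb Q_pD\oplus\mathbb Q_p$ is $SL_2$, acting on the vectors $(a^2,abD,q(D)b^2)$ through its action on $(a,b)$. The elements $T_{cD}$ and $T'_{cD/q(D)}$, for $c\in\mathbb Z_p$, are the elementary matrices, and $\tau(u)=\operatorname{diag}(u,u^{-1})$. Elementary matrices generate $SL_2(\mathbb Z_p)$, so $\tau(\mathbb Z_p^\times)\subset\mathcal E_p$.

In the general case, let $a\notin S$ be a prime. The form $q$ on $N/aN$ is nondegenerate of rank at least 2, so $q(H)=ac-1$ for some $H\in N$ and $c\in\mathbb Z$. Then
$$\xi=(a,H,c)=T_{H/a}\,t_a(1,0,1)$$
is a $(-2)$-vector of positive rank. By (1),
$$s_\xi\,\sigma=T_{H/a}\;t_{a^2}\;T'_{H/a}.$$
Thus $T_{H/a}\,\tau(a)\,T'_{H/a}\in\Delta'$. Since $H/a\in N_p$ for $p\in S$, the closure of $\Delta'$ contains $\tau(a)$. The primes $a\notin S$ generate a dense subgroup of $\prod_{p\in S}\mathbb Z_p^\times$. This proves part 1.

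**Proof of part 2.** Let $\Theta$ be such an autoequivalence. It preserves the orientation because it preserves $\mathrm{Stab}^\dagger$. So, after a shift, its action on cohomology lies in $G^+$.

Every $(-2)$-vector of positive rank is the class of a Gieseker stable spherical bundle (Kuleshov; see [Yo]). The twist in such a bundle acts as the corresponding reflection and preserves $\mathrm{Stab}^\dagger$ [Ha, Appendix]. Line bundle twists also preserve $\mathrm{Stab}^\dagger$. By part 1, we may therefore assume that $\Theta$ acts trivially on cohomology.

Let $\mathcal U\subset\mathrm{Stab}^\dagger$ be the open geometric chamber, in which all skyscraper sheaves are stable of the same phase. Consider the group generated by the squares of twists in spherical bundles and by the twists in $\mathcal O_C(k)$ for $(-2)$-curves $C$. The translates of $\overline{\mathcal U}$ under this group cover $\mathrm{Stab}^\dagger$ [Br, proof of Proposition 13.2]. Since $\Theta(\mathcal U)$ is open, some $\Psi$ in this group satisfies $\Psi\Theta(\mathcal U)\cap\mathcal U\ne\emptyset$.

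The functor $\Psi\Theta$ fixes the class $(0,0,1)$. For a stability condition in $\mathcal U$, the stable objects of this class are even shifts of skyscraper sheaves [Br, Lemma 10.1]. So $\Psi\Theta$ sends skyscraper sheaves to skyscraper sheaves, up to a common even shift.

By [Hu, Corollary 5.23], $\Psi\Theta$ is a composition of this shift, a line bundle twist and an automorphism of $X$. The automorphism acts on $\Gamma=(0,0,1)^\perp/(0,0,1)$ as $\Psi$ does, that is, through the Weyl group. Since it preserves the ample cone, it acts trivially, and so it is the identity. This proves part 2.

**Proof of part 3.** By Theorem A and Lemma 6, $v\cdot\Lambda=\mathbb Z$. Hence $M(v)$ is a fine moduli space. Its universal family, together with $f$, gives an autoequivalence $\Theta$ of $D^b(X)$ with $\Theta(\mathcal O_{f([E])})\cong E$. It acts as $\pm1$ on $\mathcal T$, and it preserves $\mathrm{Stab}^\dagger$ by [Ha, Appendix]. Apply part 2 to $\Phi=\Theta^{-1}$. ∎
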